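\documentclass{article}

\usepackage[a4paper,vmargin=3.2cm,hmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ht}{Ht}
\newcommand{\HRabi}[1]{H_{\mathrm{R}}^{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\epsilon}

\title{Finiteness of the degenerate spectrum of the quantum Rabi model and its generalizations}
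\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we prove that, for all positive values of the coupling and the level splitting, the quantum Rabi model has only finitely many degenerate (Juddian) eigenvalues. This settles a problem recorded by Kumar and Rudnick. In fact, the asymmetric quantum Rabi model has only finitely many level crossings in total as the bias runs over the real line. The proof is arithmetic, and for algebraic parameters it bounds every degenerate eigenvalue explicitly in terms of the Weil height. We also treat atoms with any finite number of levels. When the coupling matrices have simple spectrum, we show that there are infinitely many Juddian eigenvalues exactly when the Hamiltonian contains a free harmonic oscillator. Applications include the finiteness of the whole exceptional spectrum at half-integer bias, and finiteness theorems for the anisotropic Rabi model and the Dicke model.
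\end{abstract}

\section{Introduction}
\label{sec:introduction}

The quantum Rabi model (QRM) describes a two-level atom coupled to one mode of light. Together with its biased version, the asymmetric quantum Rabi model (AQRM), it is a basic model of quantum optics, and its spectrum has been studied intensively since Braak's exact solution \cite{B2011}. The Hamiltonian of the AQRM is
\[
  \HRabi{\e} := a^{\dagger}a + \Delta \sigma_z + g (a + a^{\dagger}) \sigma_x + \e \sigma_x,
  \qquad
  \sigma_x = \begin{bmatrix} 0 & 1 \\ 1 & 0 \end{bmatrix}, \quad
  \sigma_z = \begin{bmatrix} 1 & 0 \\ 0 & -1 \end{bmatrix},
\]
where $[a,a^\dagger]=1$, $g,\Delta>0$ and $\e\in\R$. The QRM is the case $\e=0$.

For special values of the parameters the model has elementary eigenfunctions, named after Judd \cite{J1979}. Ku\'s \cite{K1985} showed that they give doubly degenerate eigenvalues $N-g^2$ of the QRM, and that they occur on the zero set of a \emph{constraint polynomial} of degree $N$ in $(4g^2,\Delta^2)$. The theory was extended to the AQRM by Li and Batchelor \cite{LB2015} and by Kimoto, Reyes-Bustos and Wakayama \cite{KRW2021}. Degenerate eigenvalues occur only when $2\e\in\Z$, and they are then exactly the Juddian ones. The symmetry which permits these crossings was found in \cite{MBB2021} and is now understood in detail \cite{KD2026,L2026}.

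These results describe the parameters for which a given level is degenerate. They do not say how many levels of a given Hamiltonian are degenerate. A count of parameters suggests that there are at most two \cite{B2011}, and Kumar and Rudnick \cite{KR2025} constructed infinitely many pairs $(g,\Delta)$ with two. As they point out, even the finiteness of the number of Juddian eigenvalues of the QRM was believed but not proved.

The available analytic tools do not reach this question. The heat kernel formula of Reyes-Bustos \cite{RB2023} gives the Weyl law and the spectral determinant of the AQRM, but not the multiplicities of individual eigenvalues. By the asymptotics of Boutet de Monvel and Zielinski \cite{BZ2021}, the difference of the two eigenvalues of the QRM near $N-g^2$ has a main term proportional to $N^{-1/4}\cos(4g\sqrt N-\pi/4)$. This controls a set of levels of density one (see Rudnick \cite{R2023}), and says nothing when the cosine is very small. Recently Batchelor and Li \cite{BL2026} proved that an eigenvalue $N-g^2$ of the QRM with $N\ge g^2+\Delta$ must be Juddian, which leaves the Juddian case open. There is an intrinsic obstacle: by the density theorem of \cite{KR2025}, every open set of parameters contains points with arbitrarily high degenerate eigenvalues. Thus no bound for the last degenerate eigenvalue can be locally uniform in $(g,\Delta)$.

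In this paper we prove finiteness for all parameters, for the QRM, the AQRM and a general class of models with finitely many atomic levels. The problem reduces to algebraic parameters. There we attach to a Juddian solution of degree $N$ a nonzero algebraic number which is divisible by large factorials but is not large in any complex embedding. The product formula then bounds $N$. We do not prove that the number of degenerate eigenvalues is at most two, and that question remains open.

The opposition of factorial divisibility and exponential size goes back to Hermite, and our use of determinants is in the spirit of B\'ezivin and Robba \cite{BR1989}. The integrality argument of Lemma \ref{lem:integral} is an elementary relative of the $p$-adic splitting of differential equations of Dwork and Robba \cite{DR1977}. The identity of Proposition \ref{prop:identity} is a residue version of the classical integral relations for confluent Heun functions (see \cite{R1995}). All of these steps are proved here directly.

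The paper is organized as follows. Section \ref{sec:main} states the main results. In Section \ref{sec:applications} we derive their consequences for the spectrum of the AQRM and of related models. Section \ref{sec:proof} contains the arithmetic arguments.

\section{Main results}
\label{sec:main}

We work in the Bargmann representation, where $a^\dagger=z$ and $a=d/dz$ act on entire functions. For complex $n\times n$ matrices $A,B,C$, with $n\geq 2$, consider
\begin{equation}\label{eq:general}
  H = a^\dagger a + A a^\dagger + B a + C = (z+B)\frac{d}{dz} + Az + C .
\end{equation}
The AQRM is the case $A=B=g\sigma_x$, $C=\Delta\sigma_z+\e\sigma_x$.

\begin{dfn}
A number $\lambda$ is a \emph{Juddian eigenvalue} of $H$ if $H\phi=\lambda\phi$ has a solution $\phi=e^{-\alpha z}F(z)$ with $\alpha\in\C$ and $0\ne F\in\C[z]^n$. We call $\phi$ a Juddian solution of type $\alpha$.
\end{dfn}

Such functions belong to the Bargmann space, so they are eigenfunctions in the usual sense.

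\begin{thm}\label{thm:finite}
Let $g,\Delta>0$.
\begin{enumerate}
\item For every $\e\in\R$, the Hamiltonian $\HRabi{\e}$ has only finitely many Juddian eigenvalues.
\item There are only finitely many pairs $(\e,\lambda)\in\R^2$ such that $\lambda$ is a degenerate eigenvalue of $\HRabi{\e}$.
\end{enumerate}
In particular, all sufficiently large eigenvalues of the QRM and of the AQRM are simple.
\end{thm}

The second statement comes from an effective result. Define $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{eq:constraint}
  P_k = \bigl(kx+y-k(k+\ell)\bigr)P_{k-1} - k(k-1)(N-k+1)\,x\,P_{k-2}, \qquad 1\le k\le N .
\end{equation}
The constraint polynomial is the last term, $P_{N,\ell}(x,y):=P_N$. It is denoted by $P_N^{(N,\ell/2)}$ in \cite{KRW2021}.

For a place $v$ of a number field $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\Q$, and put $n_v=[K_v:\Q_v]/[K:\Q]$. The weights $n_v$ of the archimedean places add up to $1$, and the product formula reads $\prod_v|\xi|_v^{n_v}=1$ for $\xi\in K^\times$ (see \cite[Chapter 1]{BG2006}). The absolute Weil height of $(x,y)\in K^2$ is
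\[
  \Ht(x,y) := \prod_v \max(1,|x|_v,|y|_v)^{n_v}.
\]

\begin{thm}\label{thm:height}
Let $N\ge1$ and $\ell\ge0$ be integers, and let $x\neq0$ and $y$ be algebraic numbers with $P_{N,\ell}(x,y)=0$. Then
\[
  N+\ell \le 7000\,\Ht(x,y)^2 .
\]
\end{thm}

\begin{rem}
The bound does not depend on the degree of $\Q(x,y)$, and a power of the height is necessary. Indeed, $P_{N,0}(1,y)\in\Z[y]$ is the characteristic polynomial of the symmetric tridiagonal matrix with diagonal entries $k(k-1)$ and off-diagonal entries $\sqrt{k(k+1)(N-k)}$. Its roots lie in $[-3N^2,3N^2]$, and the largest is positive for $N\geq2$. This gives physical parameters of height at most $3N^2$ for which $N-g^2$ is a degenerate eigenvalue of the QRM. Hence the exponent $2$ cannot be replaced by one smaller than $1/2$.
\end{rem}

Our last theorem identifies the only mechanism that produces infinitely many Juddian eigenvalues when the coupling matrices have simple spectrum.

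\begin{thm}\label{thm:general}
Suppose that each of $A$ and $B$ has $n$ distinct eigenvalues. Then the operator \eqref{eq:general} has infinitely many Juddian eigenvalues if and only if there are $\alpha,\beta,\gamma\in\C$ and a nonzero column $T$ of $n$ polynomials in $a,a^\dagger$ such that
\begin{equation}\label{eq:intertwine}
  H\,T = T\,\bigl((a^\dagger+\beta)(a+\alpha)+\gamma\bigr).
\end{equation}
If $AB=BA$, or if $n=2$ and $B=A^*$, this happens if and only if $A$, $B$ and $C$ have a common eigenvector.
\end{thm}

Theorem \ref{thm:finite} is deduced from the other two in the next section. Theorems \ref{thm:height} and \ref{thm:general} are proved in Section \ref{sec:proof}.

\section{Applications to the spectrum of the AQRM and related models}
\label{sec:applications}

We begin with two lemmas. For the AQRM they are known (see \cite{KRW2021}). We include the proofs to fix the notation and because we need the second one in greater generality.

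Put $x=4g^2$, $y=\Delta^2$, $\ell=2\e$ and $w=2g(z+g)$. In an eigenbasis of $\sigma_x$, the equation $\HRabi{\e}\phi=\lambda\phi$ is
\[
  (z+g)\phi_1'+(gz+\e-\lambda)\phi_1+\Delta\phi_2=0,\qquad
  (z-g)\phi_2'-(gz+\e+\lambda)\phi_2+\Delta\phi_1=0 .
\]
Write $\lambda=N+\e-g^2$, where $N$ is for the moment arbitrary, and $(\phi_1,\phi_2)=e^{-gz}(f(w),\Delta q(w))$. The system becomes
\begin{equation}\label{eq:system}
  w f' = Nf-yq, \qquad (w-x)q' = (N+\ell+w-x)\,q-f .
\end{equation}
Its polynomial solutions give the Juddian solutions of type $g$. Those of type $-g$ are described by changing $(g,\e)$ to $(-g,-\e)$, which amounts to conjugating by $\sigma_z$.

\begin{lem}\label{lem:constraint}
For any $x,y,\ell\in\C$, the system \eqref{eq:system} has a nonzero polynomial solution if and only if $N$ is a positive integer and $P_{N,\ell}(x,y)=0$. Up to a scalar, the solution is
\[
  f=\sum_{k=0}^N f_kw^{N-k},\qquad q=\sum_{k=1}^N q_kw^{N-k},
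\]
where $f_0=q_1=1$, $q_0=q_{N+1}=0$ and, for $1\le k\le N$,
\begin{equation}\label{eq:rec}
  kf_k=yq_k,\qquad q_{k+1}=\Bigl(x-\ell-k+\frac yk\Bigr)q_k-x(N-k+1)q_{k-1}.
\end{equation}
\end{lem}

\begin{proof}
The second equation of \eqref{eq:system} shows that $q\neq0$, that $\deg f=\deg q+1$, and that the leading coefficients agree. The first then gives $N=\deg f$. By comparison of coefficients, the system is equivalent to \eqref{eq:rec} with the stated boundary values. The sequence defined by \eqref{eq:rec} from $q_0=0$, $q_1=1$ satisfies $k!\,q_{k+1}=P_k$, so $q_{N+1}=0$ is the constraint equation.
\end{proof}

\begin{lem}\label{lem:degenerate}
Let $n=2$ and let $A$ have distinct eigenvalues $\alpha_1,\alpha_2$. If $H\phi=\lambda\phi$ has two independent entire solutions, then it has a Juddian solution of type $\alpha_1$ and one of type $\alpha_2$.
\end{lem}

\begin{proof}
The equation has the form $\phi'=Y(z)\phi$, with $Y$ rational and $Y(\infty)=-A$. By hypothesis all of its solutions are entire. Choose a row vector $c$ with $c$ and $cA$ independent, and put $\psi=c\phi$. The rational matrix taking $\phi$ to $(\psi,\psi')$ is holomorphic and invertible at infinity. Hence $\psi$ satisfies a second order equation with coefficients holomorphic at infinity and with characteristic roots $-\alpha_1,-\alpha_2$.

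For $i=1,2$, such an equation has a solution $\psi\sim e^{-\alpha_iz}z^{\mu_i}$, for some $\mu_i\in\C$, in the closed subsectors of a sector of opening $3\pi$ \cite[Chapter 7, \S2]{O1974}. As $\psi$ is entire, this estimate covers the whole plane, and $e^{\alpha_iz}\psi$ is a polynomial. Thus $e^{\alpha_iz}\phi$ is both rational and entire.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The matrices $g\sigma_x$ and $\Delta\sigma_z+\e\sigma_x$ have no common eigenvector, so the first statement follows from Theorem \ref{thm:general}.

For the second, we may assume $\e\geq0$, because $(-1)^{a^\dagger a}\sigma_z$ conjugates $\HRabi{\e}$ to $\HRabi{-\e}$. If $\lambda$ is degenerate, the two lemmas give $\lambda=N+\e-g^2=N'-\e-g^2$ with positive integers $N,N'$. Therefore
\begin{equation}\label{eq:crossing}
  \ell=2\e\in\Z_{\ge0},\qquad \lambda+g^2+\e=N+\ell,\qquad P_{N,\ell}(x,y)=0 .
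\end{equation}
By the Nullstellensatz there is a $\Q$-algebra homomorphism from the subring $\Q[x,x^{-1},y]$ of $\R$ to $\overline\Q$. Fix one, and let $x_0\neq0$ and $y_0$ be the images of $x$ and $y$. Then \eqref{eq:crossing} implies $P_{N,\ell}(x_0,y_0)=0$, and Theorem \ref{thm:height} bounds $N+\ell$.
\end{proof}

The statement on degenerate eigenvalues can be made quantitative for all parameters.

\begin{cor}\label{cor:effective}
If $g$ and $\Delta$ are algebraic, every degenerate eigenvalue $\lambda$ of $\HRabi{\e}$ satisfies
\[
  \lambda+g^2+|\e|\le 7000\,\Ht(4g^2,\Delta^2)^2 .
\]
Otherwise $\HRabi{\e}$ has at most one degenerate eigenvalue.
\end{cor}

\begin{proof}
The first claim follows from \eqref{eq:crossing} and Theorem \ref{thm:height}. For the second, it suffices to show that $P_{N,\ell}$ and $P_{N',\ell}$ are coprime for $N\neq N'$, since their common zeros are then algebraic. With $d_k=kx+y-k(k+\ell)$, the recurrence \eqref{eq:constraint} gives
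\[
  P_{N,\ell}=\prod_{k=1}^N d_k-\sum_{k=1}^{N-1}k(k+1)(N-k)\,x\prod_{i\ne k,k+1}d_i+(\text{terms of degree}\le N-2).
\]
The part of top degree is $\prod_k(y+kx)$. So the curve $P_{N,\ell}=0$ is smooth at its $N$ points at infinity, and is transversal there to the line at infinity. On the line $y=-jx+t$, where $1\le j\le N$, the coefficient of $x^{N-1}$ is
\[
  \bigl(t-j(2N+\ell-2j+1)\bigr)\prod_{i\ne j}(i-j).
\]
The tangent at the $j$-th point at infinity is thus $y=-jx+j(2N+\ell-2j+1)$. Two of these curves with a common component would share a point at infinity and the tangent there, which forces $N=N'$.
\end{proof}

In particular, the spectral determinant $\det(\tau-\HRabi{\e})$ of \cite{KRW2021,RB2023} has only finitely many multiple zeros.

Eigenvalues of the form $N\pm\e-g^2$ with $N\in\Z_{\ge0}$ are called \emph{exceptional}. All other eigenvalues are obtained from the zeros of Braak's $G$-function \cite{B2011}. The next result shows that, at half-integer bias, this description omits only finitely many eigenvalues. For $\e=0$ the exclusion of large non-Juddian exceptional eigenvalues is due to Batchelor and Li \cite{BL2026}, who use a Riccati equation.

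\begin{cor}\label{cor:exceptional}
If $2\e\in\Z$, the exceptional spectrum of $\HRabi{\e}$ is finite. In particular, the QRM has only finitely many eigenvalues $\lambda$ with $\lambda+g^2\in\Z$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:finite} it is enough to bound the exceptional eigenvalues $\lambda>|\e|-g^2$ which are not Juddian. For these, $\lambda=N+\e-g^2=N'-\e-g^2$ with positive integers $N,N'$. Let $\phi$ be an eigenfunction, and let $f=\sum\hat f_kw^k$, $q=\sum\hat q_kw^k$ be the corresponding solution of \eqref{eq:system}. The system says that
\[
  (N-k)\hat f_k=y\hat q_k,\qquad x(k+1)\hat q_{k+1}=(k-N-\ell+x)\hat q_k-\hat q_{k-1}+\hat f_k .
\]
Thus $\hat q_N=0$, and the polynomials $\sum_{k<N}\hat f_kw^k+\hat q_{N-1}w^N$ and $\sum_{k<N}\hat q_kw^k$ also solve \eqref{eq:system}. They vanish because $\lambda$ is not Juddian, so $\phi(-g)=0$. By symmetry $\phi(g)=0$.

Now take the real part of the scalar product of $\HRabi{\e}\phi=\lambda\phi$ with $\phi$ in $\C^2$, and integrate over $[-g,g]$. Integration by parts gives
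\[
  \Bigl(\lambda+\frac12\Bigr)\int_{-g}^g|\phi|^2\,dz=\int_{-g}^g\phi^*\bigl((gz+\e)\sigma_x+\Delta\sigma_z\bigr)\phi\,dz .
\]
Hence $\lambda+\frac12\le\sqrt{(g^2+|\e|)^2+\Delta^2}$.
\end{proof}

Theorem \ref{thm:general} and Lemma \ref{lem:degenerate} give at once the following result for two-level atoms.

\begin{cor}\label{cor:twolevel}
Let $A$ and $C=C^*$ be $2\times2$ matrices. Suppose that $A$ has distinct eigenvalues and that $A,A^*,C$ have no common eigenvector. Then $a^\dagger a+Aa^\dagger+A^*a+C$ has only finitely many degenerate eigenvalues. \qed
\end{cor}

\begin{ex}
The anisotropic Rabi model \cite{X2014}, with an arbitrary bias, has
\[
  A=\begin{bmatrix}0&g_2\\ g_1&0\end{bmatrix},\qquad C=\Delta\sigma_z+\e\sigma_x .
\]
The corollary applies whenever $g_1g_2\Delta\neq0$. The hypothesis on $A$ cannot be dropped. For $g_1=1$, $g_2=\e=0$ and $\Delta=\frac12$ we obtain a Jaynes--Cummings model, with eigenvalues $m-\frac12\pm\sqrt m$ for $m\geq1$. It has infinitely many degeneracies, since $k^2+k=(k+1)^2-(k+1)$.
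\end{ex}

\begin{ex}
Let $J_x,J_z$ be the spin matrices in the irreducible representation of spin $j>0$. The biased Dicke model has $A=B=2gJ_x$ and $C=2\Delta J_z+2\e J_x$. The matrix $J_x$ has simple spectrum and shares no eigenvector with $J_z$. By Theorem \ref{thm:general}, the model has only finitely many Juddian eigenvalues whenever $g\Delta\ne0$.
\end{ex}

\section{Proof of the height bound and of the general finiteness theorem}
\label{sec:proof}

We first outline the argument. For algebraic parameters, consider a Juddian solution whose polynomial part has degree $N$ and normalized leading coefficient.

The first step is integrality. The recurrence for the coefficients divides by $1,2,\dots,N$, but these denominators cancel. We prove this with the Riccati equation at infinity.

The second step is a bound $e^{O(N)}$ for the coefficients in every complex embedding. A formal solution at infinity usually has factorial growth, so here it matters that the series terminates.

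The third step is divisibility by factorials. For the AQRM it comes from an exact identity, which leads to Theorem \ref{thm:height}. In general we use the resultant of two components of the solution. The product formula forces the components to have a common zero when $N$ is large, and the study of this zero produces the operator $T$.

\subsection{Normal form and integrality}
\label{sec:normal}

Let $A$ have distinct eigenvalues. The function $e^{-\alpha z}F(z)$ solves $H\phi=\lambda\phi$ exactly when
\[
  (z+B)F'+\bigl((A-\alpha)z+C-\alpha B-\lambda\bigr)F=0 .
\]
If $F$ is a polynomial of degree $N$, its leading coefficient is killed by $A-\alpha$. Choose an eigenbasis $\bm e_1,\dots,\bm e_n$ of $A$ with $A\bm e_1=\alpha\bm e_1$, and put $c=(C-\alpha B)_{11}$. The first component of the coefficient of $z^N$ gives $\lambda=N+c$. With $D=A-\alpha$ and $S=C-\alpha B-c$, we arrive at the normal form
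\begin{equation}\label{eq:normal}
  (z+B)F'+(Dz+S-N)F=0,\qquad D=\diag(0,D_0),\quad S_{11}=0,
\end{equation}
where $D_0$ is an invertible diagonal matrix of size $n-1$. The matrices $B,D,S$ do not depend on $N$.

Every nonzero polynomial solution of \eqref{eq:normal} is a multiple of a \emph{normalized solution}
\[
  F=\begin{bmatrix} f\\ \widetilde F\end{bmatrix}=\sum_{k=0}^NF_kz^{N-k},\qquad F_0=\bm e_1 .
\]
Its first component $f$ is monic of degree $N$. With $F_{-1}=F_{N+1}=0$, the coefficients satisfy
\begin{equation}\label{eq:genrec}
  DF_{k+1}+(S-k)F_k+(N-k+1)BF_{k-1}=0,\qquad 0\le k\le N .
\end{equation}
The $k$-th equation determines the last $n-1$ components of $F_{k+1}$. The first row of the next equation then determines its first component, because $S_{11}=0$. So $F$ is defined over the field generated by the entries of $B,D,S$. Note that \eqref{eq:system} is in normal form, with
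\begin{equation}\label{eq:AQRMdata}
  B=\begin{bmatrix}0&0\\0&-x\end{bmatrix},\qquad
  D=\begin{bmatrix}0&0\\0&-1\end{bmatrix},\qquad
  S=\begin{bmatrix}0&y\\1&x-\ell\end{bmatrix}.
\end{equation}
Below, $\|\cdot\|$ is the maximum norm on vectors.

\begin{lem}\label{lem:integral}
Let $B,D,S$ have entries in a number field, let $|\cdot|=|\cdot|_v$ for a finite place $v$, and let $F$ be a normalized solution.
\begin{enumerate}
\item If $M\geq1$ bounds the absolute values of the entries of $B$, $S$ and $D_0^{-1}$, then $\|F_k\|\le M^{3k}$.
\item In the case \eqref{eq:AQRMdata}, with $\ell\in\Z$ and $M=\max(1,|x|,|y|)$, we have $|q_k|\le M^{k-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the expansions at infinity
\[
  R:=\frac Ff=\sum_{j\ge0}R_jz^{-j},\qquad \frac{f'}f=\sum_{j\ge0}p_jz^{-j-1}.
\]
Here $R_0=\bm e_1$, and the first component of $R_j$ is zero for $j\geq1$. The number $p_j$ is the sum of the $j$-th powers of the roots of $f$, so $p_0=N$. Dividing \eqref{eq:normal} by $f$ gives
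\[
  (z+B)\Bigl(R'+\frac{f'}fR\Bigr)+(Dz+S-N)R=0 .
\]
Hence $DR_1=-S\bm e_1$ and, for $j\geq1$,
\begin{equation}\label{eq:riccati}
  p_j\bm e_1+DR_{j+1}=(j-S)R_j+(j-1)BR_{j-1}-\sum_{i=1}^{j-1}p_iR_{j-i}-\sum_{i=0}^{j-1}p_iBR_{j-1-i}.
\end{equation}
The first row of \eqref{eq:riccati} determines $p_j$ and the other rows determine $R_{j+1}$, with no division by $j$.

In the first case $\|R_1\|\le M^2$. If $|p_i|\le M^{3i}$ for $i<j$ and $\|R_i\|\le M^{3i-1}$ for $1\le i\le j$, then the right side of \eqref{eq:riccati} has norm at most $M^{3j}$. This gives $|p_j|\le M^{3j}$ and $\|R_{j+1}\|\le M^{3j+1}$, so these bounds hold for all indices. In the second case $R_1=\bm e_2$ and $D_0=-1$, and the same induction gives $|p_j|\le M^j$ and $\|R_{j+1}\|\le M^{j}$. Put $r=M^3$ in the first case and $r=M$ in the second.

Extend $|\cdot|$ to an algebraic closure. Let $\rho$ be a root of $f$ of multiplicity $m$, and let $h(t)=\sum_i h_it^i$ vanish at all the other roots but not at $\rho$. Then
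\[
  m\,h(\rho)\rho^j=\sum_ih_ip_{i+j}.
\]
The right side is $O(r^j)$ as $j\to\infty$, so $|\rho|\le r$. The coefficient of $z^{N-k}$ in $f$ therefore has absolute value at most $r^k$. Both claims follow from $F=fR$.
\end{proof}

\subsection{The height bound for the AQRM}
\label{sec:height}

In this subsection $N\ge1$ and $\ell\geq0$ are integers, $L=N+\ell$, and $x\ne0$, $y$ are complex numbers with $P_{N,\ell}(x,y)=0$. Let $(f,q)$ be the solution given by Lemma \ref{lem:constraint}.

\begin{prop}\label{prop:identity}
We have $q(0)q(x)\neq0$ and
\begin{equation}\label{eq:identity}
  L\,q(0)\,q(x)=N!\,\sum_{k=1}^N\binom{L+k-1}{k}q_k\,x^{N-k}.
\end{equation}
\end{prop}

\begin{proof}
Define
\[
  \Phi(\tau)=e^{-x\tau}(1-\tau)^{-L}q(x\tau)=\sum_{k\ge0}\varphi_k\tau^k .
\]
The second equation of \eqref{eq:system} says that $\Phi'(\tau)=e^{-x\tau}(1-\tau)^{-L-1}f(x\tau)$. The first then becomes
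\[
  \tau(1-\tau)\Phi''+\bigl(x\tau(1-\tau)-(\ell+1)\tau-N\bigr)\Phi'+y\Phi=0 .
\]
With $\varphi_{-1}=0$, this reads
\[
  (k+1)(N-k)\varphi_{k+1}=\bigl(kx+y-k(k+\ell)\bigr)\varphi_k-x(k-1)\varphi_{k-1}.
\]
So the numbers $c_k=\varphi_k\,N!/(N-k)!$ satisfy
\[
  (k+1)c_{k+1}=\bigl(kx+y-k(k+\ell)\bigr)c_k-x(k-1)(N-k+1)c_{k-1},\qquad 0\le k<N .
\]
By \eqref{eq:rec}, the coefficients $f_k$ satisfy the same recurrence. Since $c_0=q(0)$ and $f_0=1$, we get $c_k=q(0)f_k$ for $0\le k\le N$. Writing $[\tau^N]$ for the coefficient of $\tau^N$, we obtain
\[
  q(0)f(x)=N!\sum_{k=0}^N\varphi_k\frac{x^{N-k}}{(N-k)!}=N!\,[\tau^N]\,e^{x\tau}\Phi(\tau)=N!\,[\tau^N]\,\frac{q(x\tau)}{(1-\tau)^{L}} .
\]
The second equation of \eqref{eq:system} gives $f(x)=Lq(x)$, and \eqref{eq:identity} follows.

If $q(0)=0$, then $c_0=\dots=c_N=0$, so $q(x\tau)=O(\tau^{N+1})$. This is impossible because $x\neq0$ and $\deg q=N-1$. Suppose next that $q$ has a zero of order $m\geq1$ at $x$. Since $m<L$, the second equation of \eqref{eq:system} shows that $f$ has order exactly $m$ at $x$. Then $wf'$ has order $m-1$ there, while $Nf-yq$ has order at least $m$. This contradicts the first equation.
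\end{proof}

\begin{ex}
We have $P_{3,0}(4,-3)=0$, with $f=w^3-3w^2+8$ and $q=w^2-8$. Here \eqref{eq:identity} reads $3\cdot(-8)\cdot8=3!\,(3\cdot16-10\cdot8)$.
\end{ex}

\begin{lem}\label{lem:size}
Let $M=\max(1,|x|,|y|)$, for the usual absolute value. Then $\ell<4M+2\sqrt{MN}$ and
\[
  |q_k|\le48^NM^{k-1},\qquad 1\le k\le N .
\]
\end{lem}

\begin{proof}
Put $s=\sqrt{MN}$ and $\kappa=4M+2s$. We claim that
\begin{equation}\label{eq:backward}
  (k+\ell)|q_k|\le2M(N-k+1)|q_{k-1}|\qquad\text{if } 1\le k\le N,\ k+\ell\ge\kappa .
\end{equation}
We use descending induction on $k$. We have $|q_{k+1}|\le s|q_k|$, trivially if $k=N$, and by \eqref{eq:backward} for $k+1$ otherwise. So \eqref{eq:rec} gives
\[
  (k+\ell-2M-s)|q_k|\le M(N-k+1)|q_{k-1}|.
\]
Since $2M+s\le(k+\ell)/2$, the claim follows. The inequality in \eqref{eq:backward} is false for $k=1$, because $q_0=0$ and $q_1=1$. Hence $\ell+1<\kappa$.

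Let $k_1$ be the smaller of $N$ and the least integer $k$ with $k+\ell\ge\kappa$. For $1\le k<k_1$, \eqref{eq:rec} gives $|q_{k+1}|\le(6M+2s)|q_k|+s^2|q_{k-1}|$. It follows that $|q_k|\le(6M+3s)^{k-1}$ for $k\le k_1$.

For $k>k_1$ we use \eqref{eq:backward}. The numbers $2(N-k+1)/k$ decrease with $k$, so a product of consecutive ones is at most $\max_j2^j\binom Nj\le3^N$. With $\sigma=\sqrt{N/M}$, we conclude that for all $k$
\[
  |q_k|\le 3^N(6+3\sigma)^{\min(N,\kappa)}M^{k-1},\qquad \frac\kappa N=\frac4{\sigma^2}+\frac2\sigma .
\]
If $\sigma\le10/3$, then $6+3\sigma\le16$. The function $(4/\sigma^2+2/\sigma)\log(6+3\sigma)$ is decreasing and equals $0.96\log16$ at $\sigma=10/3$. So in all cases $(6+3\sigma)^{\min(N,\kappa)}\le16^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Let $K=\Q(x,y)$, $M_v=\max(1,|x|_v,|y|_v)$ and $h=\Ht(x,y)$. By Proposition \ref{prop:identity}, the number
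\[
  \xi=\frac{L\,q(0)\,q(x)}{N!}=\sum_{k=1}^N\binom{L+k-1}{k}q_k\,x^{N-k}
\]
is a nonzero element of $K$. At a finite place, the second expression and Lemma \ref{lem:integral} give $|\xi|_v\le M_v^{N-1}$. At an archimedean place, apply Lemma \ref{lem:size} to the image of $(x,y)$ under the corresponding embedding. The first expression gives
\[
  |\xi|_v\le\frac{LN\,48^{2N}}{N!}\,M_v^{2N-2}.
\]
By the product formula, $N!\le LN\,48^{2N}h^{2N-2}$.

Some archimedean place has $M_v\le h$, so Lemma \ref{lem:size} gives
\begin{equation}\label{eq:ell}
  \ell<4h+2\sqrt{hN}\le 5h+N .
\end{equation}
Thus $L\le7Nh$, and $N!\ge(N/e)^N$ yields
\[
  N\le48^2\,e\,(7N^2)^{1/N}h^2 .
\]
For $N\geq1000$ we have $(7N^2)^{1/N}<1.02$, and therefore $N\le6400h^2$. This is trivially true for $N<1000$ as well. Now \eqref{eq:ell} gives $\ell<164h^2$, and the theorem follows.
\end{proof}

\subsection{The general case}
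\label{sec:generalproof}

We return to the normal form \eqref{eq:normal}. Implied constants may depend on $B,D,S$, but not on $N$.

\subsubsection{Size and divisibility}

\begin{lem}\label{lem:gensize}
For complex $B,D,S$, every normalized solution of degree $N\geq1$ satisfies $\max_k\|F_k\|\le e^{O(N)}$.
\end{lem}

\begin{proof}
Let $M\geq1$ bound the operator norms of $B,D,S$ and $D_0^{-1}$. Put $\omega_k=(4MN)^k/k!$, so that $1\le\omega_k\le e^{4MN}$ for $0\le k\le N$. Let $\mu=\max_j\|F_j\|/\omega_j$ be attained at $j=k$. If $k\geq1$, then \eqref{eq:genrec} gives $k\omega_k\le M\omega_{k+1}+M\omega_k+MN\omega_{k-1}$, that is,
\[
  k\le\frac{4M^2N}{k+1}+M+\frac k4 .
\]
Hence $k=O(\sqrt N)$. Solving \eqref{eq:genrec} forwards, as in Section \ref{sec:normal}, gives
\[
  \|F_{j+1}\|\le c_1N\max(\|F_j\|,\|F_{j-1}\|),
\]
with $c_1\geq1$ depending only on $M$. So $\mu\le\|F_k\|\le(c_1N)^{O(\sqrt N)}$, and $\|F_j\|\le\mu\, e^{4MN}\le e^{O(N)}$ for all $j$.
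\end{proof}

For a monic polynomial $f$, we write $\Res(f,q)=\prod_{f(\rho)=0}q(\rho)$, with the roots counted with multiplicity. Put
\[
  \nu=n(n-1),\qquad \Pi_N=\prod_{j=0}^{N-1}\lfloor j/\nu\rfloor!\,.
\]
By Stirling's formula, $N^{-2}\log\Pi_N\to\infty$.

\begin{lem}\label{lem:resultant}
Let $F$ be a normalized solution. Let $\cO\subset\C$ be a subring containing the entries of $B,D,S,D_0^{-1}$ and the coefficients of $F$. If $q$ is an integer linear combination of the components of $\widetilde F$, then $\Res(f,q)\in\Pi_N\,\cO$.
\end{lem}

\begin{proof}
Let $b=\det(z+B)$ and $Y_1=-\adj(z+B)(Dz+S-N)$, so that $bF'=Y_1F$. Repeated differentiation gives
\[
  b^kF^{(k)}=Y_kF,\qquad Y_{k+1}=Y_kY_1+bY_k'-kb'Y_k .
\]
By induction, $Y_k$ has entries in $\cO[z]$ and equals $(-D)^kz^{nk}$ plus terms of lower degree. Let $Q_k$ be its lower right block of size $n-1$. Then $\det Q_k$ has degree $\nu k$, and its leading coefficient is a unit of $\cO$. Let $U_k$ be $\det Q_k$ divided by this unit, and set $U_0=1$.

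Modulo $f$, the last $n-1$ rows give $Q_k\widetilde F\equiv b^k\widetilde F^{(k)}$. The $k$-th derivative of a polynomial in $\cO[z]$ lies in $k!\,\cO[z]$. Multiplying by $\adj Q_k$, we obtain
\[
  U_k\,q\in k!\,\cO[z]+f\,\cO[z].
\]
For $0\le j<N$, put $W_j=z^{j-\nu k}U_k$, where $k=\lfloor j/\nu\rfloor$. This polynomial is monic of degree $j$, so the $W_j$ form a basis of the free $\cO$-module $\cO[z]/(f)$. In this basis, the $j$-th column of the matrix of multiplication by $q$ is divisible by $\lfloor j/\nu\rfloor!$. The determinant of this matrix is $\Res(f,q)$.
\end{proof}

\begin{prop}\label{prop:commonzero}
Suppose that $B,D,S$ have algebraic entries. If $N$ is sufficiently large, then the components of a normalized solution of degree $N$ have a common zero in $\C$.
\end{prop}

\begin{proof}
Let $F$ be a normalized solution whose components have no common zero. For each root $\rho$ of $f$, the polynomial $t\mapsto(1,t,\dots,t^{n-2})\widetilde F(\rho)$ is nonzero and has degree at most $n-2$. So there is an integer $0\le t\le nN$ such that $q=(1,t,\dots,t^{n-2})\widetilde F$ is coprime to $f$. Then
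\[
  \xi=\Res(f,q)/\Pi_N
\]
is a nonzero element of the number field generated by the entries of $B,D,S$.

Fix a finite set $V$ of places, containing the archimedean ones, outside which the entries of $B,D,S,D_0^{-1}$ are integral. For $v\notin V$, Lemma \ref{lem:integral} with $M=1$ shows that $F$ has $v$-integral coefficients. By Lemma \ref{lem:resultant}, $|\xi|_v\le1$.

For $v\in V$, the coefficients of $f$ and $q$ have absolute value at most $e^{O(N)}$, by Lemmas \ref{lem:integral} and \ref{lem:gensize}. The Sylvester determinant has size less than $2N$, so $|\Res(f,q)|_v\le e^{O(N^2)}$. If $v$ lies over a prime $p$, then $|k!|_v\ge p^{-k/(p-1)}\ge2^{-k}$, and hence $|\xi|_v\le e^{O(N^2)}$. If $v$ is archimedean, then $|\xi|_v\le e^{O(N^2)}/\Pi_N$. The product formula gives $\Pi_N\le e^{O(N^2)}$, which bounds $N$.
\end{proof}

\subsubsection{Common zeros and the embedded oscillator}

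From now on $B$ has $n$ distinct eigenvalues. For an eigenvalue $\beta$, let $E_\beta$ be its spectral projection, which has rank one, and put
\[
  \delta_\beta=\tr\bigl(E_\beta(S-\beta D)\bigr).
\]

Suppose that a normalized solution vanishes at $z_0$ to order $m\geq1$. Write $u=z-z_0$ and $F=u^m(\bm v+O(u))$ with $\bm v\neq0$. The coefficient of $u^{m-1}$ in \eqref{eq:normal} is $m(z_0+B)\bm v$. So $z_0=-\beta$ and $B\bm v=\beta\bm v$ for an eigenvalue $\beta$. Applying $E_\beta$ to the coefficient of $u^m$ gives $m+\delta_\beta-N=0$. Thus $d:=\delta_\beta$ is a nonnegative integer, and
\begin{equation}\label{eq:factor}
  F=u^{m}G(u),\qquad u=z+\beta,\quad m=N-d,\quad \deg G=d .
\end{equation}
In terms of $G$, equation \eqref{eq:normal} is $\cL_mG=0$, where
\[
  \cL_mG:=m(B-\beta)G+u\Bigl((u+B-\beta)G'+\bigl((u-\beta)D+S-d\bigr)G\Bigr).
\]
We regard $\cL_m$ as a linear map from vector polynomials of degree at most $d$ to those of degree at most $d+2$.

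\begin{dfn}
An eigenvalue $\beta$ of $B$ is \emph{resonant} if $d=\delta_\beta$ is a nonnegative integer and $\ker\cL_m\ne0$ for every $m\in\C$.
\end{dfn}

If $\delta_\beta\in\Z_{\geq0}$ and $\beta$ is not resonant, some maximal minor of $\cL_m$ is a nonzero polynomial in $m$. In that case $\ker\cL_m\neq0$ for only finitely many $m$.

\begin{prop}\label{prop:nonresonant}
Let $B,D,S$ be complex, and suppose that no eigenvalue of $B$ is resonant. Then \eqref{eq:normal} has a nonzero polynomial solution for only finitely many $N$.
\end{prop}

\begin{proof}
For algebraic entries this follows from Proposition \ref{prop:commonzero} and \eqref{eq:factor}.

In general, let $\theta\in\C^r$ list the entries of $B,D,S$, the eigenvalues $\beta$, and the entries of the $E_\beta$. Let $Z\subset\C^r$ be the common zero set of all polynomials with rational coefficients that vanish at $\theta$. The intersection of $Z$ with a small rational box around $\theta$ is a nonempty semialgebraic subset of $\R^{2r}$ defined over $\Q$. By the Tarski--Seidenberg transfer principle (see \cite{BCR1998}), every such set contains a point with algebraic coordinates. So we can choose an algebraic point $\theta'\in Z$ as close to $\theta$ as we like.

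The shape of $D$, the equation $S_{11}=0$, and the identities defining the spectral projections are rational polynomial relations, so they hold at $\theta'$. If $\theta'$ is close to $\theta$, then $D_0$ stays invertible and the $\beta$ stay distinct. Thus $\theta'$ defines a system of the same kind.

This system has no resonant eigenvalue when $\theta'$ is close enough. Indeed, $\delta_\beta\notin\Z_{\ge0}$ is an open condition. If instead $\delta_\beta=d\in\Z_{\geq0}$ at $\theta$, then $\delta_\beta=d$ on all of $Z$, and a nonzero maximal minor of $\cL_m$ stays nonzero nearby.

For fixed $N$, the existence of a nonzero solution of degree at most $N$ is expressed by the vanishing of minors, which are integer polynomials in the entries of $B,D,S$. So every $N$ that occurs for $\theta$ also occurs for $\theta'$, and the algebraic case applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
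Put $H_0=(a^\dagger+\beta)(a+\alpha)$ and $\psi_m=e^{-\alpha z}(z+\beta)^m$ for $m\in\Z_{\ge0}$, so that $H_0\psi_m=m\psi_m$. A nonzero differential operator has a finite-dimensional kernel, so it kills only finitely many $\psi_m$. If \eqref{eq:intertwine} holds, then $m+\gamma$ is therefore a Juddian eigenvalue for all large $m$, with eigenfunction $T\psi_m$.

Conversely, suppose that there are infinitely many Juddian eigenvalues. Infinitely many of them have the same type $\alpha$, and we pass to the corresponding normal form, in which $\lambda=N+c$. By Proposition \ref{prop:nonresonant} there is a resonant eigenvalue $\beta$. All maximal minors of $\cL_m$ vanish identically, so $\cL_m$ has a nonzero kernel over the field $\C(m)$. Clearing denominators, we find
\[
  G(u;m)=\sum_{i=0}^sG_i(u)\,m^i,\qquad G_s\neq0,\quad \deg G_i\le d,\quad \cL_mG=0 .
\]
Define $T=\sum_iG_i(a^\dagger+\beta)H_0^i$. Then $T\psi_m=e^{-\alpha z}u^mG(u;m)$. Hence $T\ne0$ and $HT\psi_m=(m+d+c)T\psi_m$. The operator $HT-T(H_0+d+c)$ kills every $\psi_m$, so it is zero. This proves \eqref{eq:intertwine}.

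We turn to the last assertion. A common eigenvector of $A,B,C$ is itself a constant column $T$ satisfying \eqref{eq:intertwine}. For the converse, take $G$ as above. The coefficient of $m^{s+1}$ in $\cL_mG=0$ shows that $G_s=\chi(u)\bm v$, where $\chi\neq0$ is a scalar polynomial and $\bm v\neq0$ satisfies $B\bm v=\beta\bm v$. Applying $E_\beta$ to the coefficient of $m^s$, and using $d=\delta_\beta$, we get $\chi'+\tr(E_\beta D)\chi=0$. Since $\chi$ is a polynomial,
\begin{equation}\label{eq:trace}
  \tr(E_\beta D)=0 .
\end{equation}

Suppose that $AB=BA$. Then $B$ is diagonal in the basis $\bm e_1,\dots,\bm e_n$, and \eqref{eq:trace} forces $\bm v$ to be a multiple of $\bm e_1$. So $d=S_{11}=0$, and $G$ does not depend on $u$. The coefficients of $u^2$ and $u$ in $\cL_mG=0$ give $DG=0$ and $SG=0$. Hence $S\bm e_1=0$, and $\bm e_1$ is an eigenvector of $A$, $B$ and $C=S+\alpha B+c$.

Finally, let $n=2$ and $B=A^*$. By \eqref{eq:trace}, the singular matrix $D=A-\alpha$ has a zero diagonal entry in an eigenbasis of $B$. One of its off-diagonal entries must then vanish, so $A$ and $A^*$ have a common eigenvector. Its orthogonal complement is also invariant under both matrices. Thus $AB=BA$, and the previous case applies.
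\end{proof}

\end{document}
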